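\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\twp}{\operatorname{tw}^{+}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Grid Induced Minors by Excluding a Double Star}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An induced minor of a graph is obtained by contracting edges in one of its induced subgraphs.
Korhonen~[J.~Comb.~Theory~B,~160,~2023] proved that treewidth $\OO(k^{10}+2^{d^5})$ forces the $k\times k$-grid as an induced minor in graphs of maximum degree at most $d$.
We give a simpler proof with the same bound.
It replaces both case analyses of the original argument by the exclusion of a single six-vertex tree.
One additional step improves the term $2^{d^5}$ to $2^{\OO(d\log d)}$.
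\end{abstract}

\section{Introduction}
The minors of a graph are the graphs reached from it by deleting vertices, deleting edges, and contracting edges.
Its induced minors are those reached without deleting edges.

Robertson and Seymour~\cite{RS} proved that large treewidth forces a large grid minor.
It need not force a large grid induced minor, since every induced minor of a complete graph is complete.
Korhonen~\cite{K} showed that it does when the degree is bounded, and so settled a conjecture of Aboulker, Adler, Kim, Sintiari, and Trotignon~\cite{AAKST} on induced walls and their line graphs.
The purpose of this paper is to give a simpler proof of his theorem.

\begin{theorem}[\cite{K}]
\label{the:main}
For some function $f(k,d)=\OO(k^{10}+2^{d^5})$ and all positive integers $k$ and $d$, the $k\times k$-grid is an induced minor of every graph of maximum degree at most $d$ and treewidth at least $f(k,d)$.
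\end{theorem}

Korhonen passes to an induced subgraph in which every vertex is \emph{sparsifiable}, meaning that its neighborhood has one of three prescribed forms.
He finds this subgraph by repeatedly contracting disjoint balls of radius two, taking a subcubic subgraph of large treewidth, and undoing the contractions.
One case analysis prunes each ball to a prescribed form.
A second one reroutes a minor model in the resulting graph until it is induced.
Hickingbotham~\cite{H} adapted this argument to pathwidth.
Bonnet, Hodor, Korhonen, and Masa\v{r}\'ik~\cite{BHKM} isolated the contraction--uncontraction step as a general lemma, which they use to lower the degree before invoking Theorem~\ref{the:main}.

We keep Korhonen's two-stage plan and his idea of contracting and uncontracting.
We also rely on the same two external results, the degree-3 sparsifier of Chekuri and Chuzhoy~\cite{CC} and the grid minor theorem of Chuzhoy and Tan~\cite{CT}.
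What changes is the intermediate goal.
We ask only that the induced subgraph contain no \emph{double star}, the six-vertex tree with two adjacent vertices of degree three.
This is weaker than being sparsifiable, and it makes both stages short.
\begin{itemize}
\item In a minimal model of a subdivided grid, any edge between distant branch sets is the middle edge of a double star. Hence no rerouting is needed.
\item A double star has four leaves, and after it is contracted a subcubic subgraph can use at most three of them. Hence pruning amounts to deleting an unused leaf.
\end{itemize}
The three vertex types, the treatment of triangles, the balls, and the coloring that schedules the balls all disappear.

The second observation applies equally to a star with four leaves.
This gives a better dependence on the degree, which we derive separately in Section~\ref{sec:degree}.

\begin{theorem}
\label{the:degree}
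For some constant $C$ and all integers $k\ge1$ and $d\ge3$, the $k\times k$-grid is an induced minor of every graph of maximum degree at most $d$ and treewidth at least $\max\{k^{10},d^{Cd}\}$.
\end{theorem}

For fixed $k$, bounds polynomial in $d$ are known.
They were obtained in~\cite{BHKM} for graphs that also exclude a fixed biclique as a subgraph, and by Hickingbotham, Illingworth, Micek, and Walczak~\cite{HIMW} in general.
The exponents in those bounds depend on $k$, whereas the constants in Theorems~\ref{the:main} and~\ref{the:degree} are absolute.

\section{Preliminaries}
Graphs are finite and simple, and logarithms are binary.
We write $N[v]$ for the set consisting of $v$ and its neighbors.
A graph is \emph{subcubic} if its maximum degree is at most three.

A \emph{model} of $H$ in $G$ assigns to each $a\in V(H)$ a nonempty \emph{branch set} $X_a\subseteq V(G)$.
The branch sets must be pairwise disjoint and induce connected subgraphs, and $G$ must have an edge between $X_a$ and $X_b$ whenever $ab\in E(H)$.
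The model is \emph{induced} if no other two branch sets are joined by an edge.
The minors of $G$ are the graphs that have a model in $G$, and its induced minors are those that have an induced model.

A \emph{tree decomposition} of $G$ assigns a \emph{bag} of vertices of $G$ to each node of a tree, so that the ends of each edge lie in a common bag and the bags containing any given vertex form a nonempty subtree.
Let $\twp(G)$ be the least $w$ such that $G$ has a tree decomposition whose bags have size at most $w$.
The \emph{treewidth} of $G$ is $\twp(G)-1$.
Taking a minor does not increase $\twp$, and the following standard fact limits how much contraction can decrease it.

\begin{lemma}
\label{lem:contract}
If $G'$ arises from $G$ by contracting pairwise disjoint connected sets of at most $q$ vertices each, then $\twp(G')\ge\twp(G)/q$.
\end{lemma}
\begin{proof}
In a tree decomposition of $G'$, expand each contracted vertex back into its set.
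The result is a tree decomposition of $G$, and each bag has grown by a factor of at most $q$.
\end{proof}

\section{Proof of Theorem~\ref{the:main}}
A \emph{double star} in a graph is a subgraph, not necessarily induced, with six distinct vertices $u,u_1,u_2,v,v_1,v_2$ and the five edges $uv$, $uu_1$, $uu_2$, $vv_1$, $vv_2$.
It is a tree with four leaves and diameter three.
Section~\ref{sec:free} turns minors into induced minors in the absence of double stars.
Section~\ref{sec:remove} removes all double stars at a small cost in treewidth.

\subsection{Graphs without double stars}
\label{sec:free}

\begin{lemma}
\label{lem:induced}
Let $H$ have minimum degree at least two, and let $H'$ be obtained by subdividing every edge of $H$ twice.
If $G$ has no double star and $H'$ is a minor of $G$, then $H$ is an induced minor of $G$.
\end{lemma}
\begin{proof}
Choose a model $\{X_a\}_{a\in V(H')}$ of $H'$ in $G$ with as few vertices as possible.
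With neighborhoods taken in $H'$, put
\[
Y_a=\bigcup_{b\in N[a]}X_b \qquad\text{for } a\in V(H').
\]
Every $u\in X_a$ has at least two neighbors in $Y_a$.
If $X_a=\{u\}$, this holds because $a$ has degree at least two.
Otherwise $u$ has a neighbor in $X_a$, and if that were its only neighbor in $Y_a$, then deleting $u$ from $X_a$ would leave a smaller model.

It follows that no edge joins $X_a$ to $X_b$ when $a$ and $b$ are at distance at least three in $H'$.
Indeed, $Y_a$ and $Y_b$ are then disjoint.
An edge $uv$ with $u\in X_a$ and $v\in X_b$ would thus form a double star with two neighbors of $u$ in $Y_a$ and two neighbors of $v$ in $Y_b$.

Now consider the sets $Y_x$ for $x\in V(H)$.
They are connected and pairwise disjoint, and for $xy\in E(H)$ the middle edge of the subdivision of $xy$ gives an edge between $Y_x$ and $Y_y$.
If $x$ and $y$ are distinct and non-adjacent in $H$, then $N[x]$ and $N[y]$ are at distance at least four in $H'$, so no edge joins $Y_x$ to $Y_y$.
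Hence $\{Y_x\}_{x\in V(H)}$ is an induced model of $H$.
\end{proof}

We will apply this with $H$ the $k\times k$-grid, where $k\ge2$.
Then $H'$ is a subgraph of the $3k\times3k$-grid, as is seen by keeping every third row and column.

\subsection{Removing double stars}
\label{sec:remove}
These are the two external results that we need.

\begin{theorem}[\cite{CC}]
\label{the:sparsifier}
For some constant $\delta>0$ and all $w\ge2$, every graph $G$ with $\twp(G)\le w$ has a subcubic subgraph $H$ with $\twp(H)\ge\twp(G)/\log^\delta w$.
\end{theorem}

\begin{theorem}[\cite{CT}]
\label{the:grid}
For some constants $c_1,c_2>0$ and all integers $g\ge2$, the $g\times g$-grid is a minor of every graph of treewidth at least $c_1g^9\log^{c_2}g$.
\end{theorem}

Theorem~\ref{the:sparsifier} is stated in~\cite{CC} as the existence of a subcubic topological minor of treewidth $\Omega(t/\operatorname{polylog}t)$ in every graph of treewidth $t$.
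To obtain the form above, take the corresponding subdivision in $G$ and absorb the constants into $\delta$; for a forest, a single edge or vertex suffices.

From now on we write $L(w)=6\log^\delta w$.
The next lemma is our version of the contraction--uncontraction step of~\cite{K}.

\begin{lemma}
\label{lem:round}
Let $w\ge2$ and $\twp(G)\le w$.
Let $T_1,\dots,T_m$ be vertex-disjoint trees in $G$, each with at most six vertices and at least four leaves.
Then we can delete one vertex of each $T_i$ from $G$ so that $\twp$ drops by a factor of at most $L(w)$.
\end{lemma}
\begin{proof}
Contract each $T_i$ to a vertex.
By Lemma~\ref{lem:contract} and Theorem~\ref{the:sparsifier}, the resulting graph has a subcubic subgraph $H$ with $\twp(H)\ge\twp(G)/L(w)$.
For each edge of $H$, mark one edge of $G$ that gives rise to it.
At most three marked edges meet $T_i$, each in a single vertex, so some leaf of $T_i$ meets no marked edge.
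Delete one such leaf for every $i$.
What remains of each $T_i$ is connected and all marked edges survive, so $H$ is still a minor.
\end{proof}

Repeating this step greedily removes every double star.

\begin{lemma}
\label{lem:all}
Let $w,d\ge2$, and let $G$ have maximum degree at most $d$ and $\twp(G)\le w$.
Then $G$ has an induced subgraph $G^*$ with no double star and with $\twp(G^*)\ge\twp(G)/L(w)^{6d^3}$.
\end{lemma}
\begin{proof}
Perform $6d^3$ rounds.
In each round, apply Lemma~\ref{lem:round} to an inclusion-maximal family of vertex-disjoint double stars of the current graph.
The final graph $G^*$ satisfies the stated inequality.

Suppose that $G^*$ has a double star $D$, and let $B$ be the set of vertices at distance at most three from $D$ in $G$.
Then
\[
|B|\le6\bigl(1+d+d(d-1)+d(d-1)^2\bigr)\le6d^3 .
\]
In every round, maximality forces some double star of the chosen family to meet $D$.
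That double star has diameter three, so it lies inside $B$, and one of its vertices is deleted.
After $6d^3$ rounds nothing is left of $B$, which is impossible because $B$ contains $V(D)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:main}]
We take $f(k,d)=\max\{c,\,k^{10},\,2^{d^5}\}$ for a sufficiently large absolute constant $c$.
The cases $k=1$ and $d=1$ are trivial, so assume $k,d\ge2$.
Let $G$ have maximum degree at most $d$ and treewidth at least $f(k,d)$, and put $w=\twp(G)$.
Since $d\le\log^{1/5}w$, the logarithm of $L(w)^{6d^3}$ is $\OO(\log^{3/5}w\cdot\log\log w)$, which is at most $0.05\log w$ for $w\ge c$.
So Lemma~\ref{lem:all} gives an induced subgraph $G^*$ with no double star and with
\begin{equation}
\label{eq:large}
\twp(G^*)\ge w^{0.95}.
\end{equation}
Since $k\le w^{0.1}$, we have $c_1(3k)^9\log^{c_2}(3k)\le w^{0.95}-1$ for $w\ge c$.
By Theorem~\ref{the:grid}, the $3k\times3k$-grid is a minor of $G^*$.
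By Lemma~\ref{lem:induced}, the $k\times k$-grid is an induced minor of $G^*$, and hence of $G$.
\end{proof}

\section{Proof of Theorem~\ref{the:degree}}
\label{sec:degree}
We save rounds by making the graph subcubic before applying Lemma~\ref{lem:all}.
Contracting stars to lower the degree was already done in~\cite{BHKM}.
Here we choose the stars so that a constant number of rounds lowers the maximum degree by one.

\begin{lemma}
\label{lem:lower}
Let $w\ge2$, and let $G$ have maximum degree $\Delta\ge4$ and $\twp(G)\le w$.
Then $G$ has an induced subgraph $G'$ of maximum degree at most $\Delta-1$ with $\twp(G')\ge\twp(G)/L(w)^{26}$.
\end{lemma}
\begin{proof}
By Vizing's theorem~\cite{V}, the edges of $G$ can be partitioned into $\Delta+1$ matchings.
Let $F$ be the union of five of them.
A vertex $v$ of degree $\Delta$ misses only one of the matchings, so it is the center of a star $S_v$ with four leaves whose edges are in $F$.
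Each vertex is incident with at most five edges of $F$, and so lies in at most six of these stars.
Thus each star meets at most $25$ others, and the stars can be split greedily into $26$ families of vertex-disjoint stars.

For each family in turn, apply Lemma~\ref{lem:round} to those of its stars that have not yet lost a vertex.
At the end every $S_v$ has lost a vertex, so every vertex of degree $\Delta$ has been deleted or has lost a neighbor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:degree}]
Assume $k\ge2$, let $G$ be a graph as in the statement, and put $w=\twp(G)$.
Apply Lemma~\ref{lem:lower} at most $d-3$ times to reach a subcubic graph, and then apply Lemma~\ref{lem:all} with degree bound three.
As $26(d-3)+162\le54d$, we obtain an induced subgraph $G^*$ with no double star and with $\twp(G^*)\ge w/L(w)^{54d}$.

Put $x=\log w$, so that $x\ge Cd\log d$ and $\log L(w)\le(\delta+3)\log x$.
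The function $x/\log x$ is increasing for $x\ge3$.
Hence, for a sufficiently large constant $C$,
\[
\frac{x}{\log x}\ge\frac{Cd\log d}{\log C+2\log d}\ge\frac{Cd}{\log C+2}\ge20\cdot54(\delta+3)\,d .
\]
This gives $L(w)^{54d}\le w^{0.05}$, so~\eqref{eq:large} holds.
We also have $k\le w^{0.1}$, and $w\ge c$ when $C$ is large.
The last step of the proof of Theorem~\ref{the:main} therefore applies unchanged.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AAKST}
P.~Aboulker, I.~Adler, E.~J.~Kim, N.~L.~D.~Sintiari, and N.~Trotignon.
On the tree-width of even-hole-free graphs.
\emph{Eur. J. Comb.}, 98:103394, 2021.

\bibitem{BHKM}
\'E.~Bonnet, J.~Hodor, T.~Korhonen, and T.~Masa\v{r}\'ik.
Treewidth is polynomial in maximum degree on weakly sparse graphs excluding a planar induced minor.
arXiv:2312.07962.

\bibitem{CC}
C.~Chekuri and J.~Chuzhoy.
Degree-3 treewidth sparsifiers.
In \emph{Proceedings of SODA 2015}, pages 242--255. SIAM, 2015.

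\bibitem{CT}
J.~Chuzhoy and Z.~Tan.
Towards tight(er) bounds for the excluded grid theorem.
\emph{J. Comb. Theory, Ser. B}, 146:219--265, 2021.

\bibitem{H}
R.~Hickingbotham.
Induced subgraphs and path decompositions.
arXiv:2206.15054.

\bibitem{HIMW}
R.~Hickingbotham, F.~Illingworth, P.~Micek, and B.~Walczak.
Asymptotic dimension of graphs excluding an induced or fat minor.
arXiv:2610.22495.

\bibitem{K}
T.~Korhonen.
Grid induced minor theorem for graphs of small degree.
\emph{J. Comb. Theory, Ser. B}, 160:206--214, 2023. arXiv:2203.13233.

\bibitem{RS}
N.~Robertson and P.~D.~Seymour.
Graph minors. V. Excluding a planar graph.
\emph{J. Comb. Theory, Ser. B}, 41:92--114, 1986.

\bibitem{V}
V.~G.~Vizing.
On an estimate of the chromatic class of a $p$-graph.
\emph{Diskret. Analiz}, 3:25--30, 1964.

\end{thebibliography}

\end{document}
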